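\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}
\title{Necessary and sufficient conditions for exponential decay\\ in the relativistic Fokker-Planck equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the relativistic kinetic Fokker-Planck equation with a locally Lipschitz confining potential. For a large class of potentials we prove exponential decay in the weighted $L^2$ space at a rate that is uniform in the speed of light, up to and including the Newtonian limit. For convex potentials this rate has the optimal order. For one-dimensional and radial potentials we find an explicit condition that is necessary and sufficient for exponential decay. In no dimension is the Poincar\'e inequality sufficient, and in dimension at least two a small H\"older perturbation of any potential destroys the decay. The proofs rest on the symmetry under momentum reversal, which reduces the problem to a stationary one and gives a sharp prefactor.
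\end{abstract}
\tableofcontents

\section{Introduction}
This paper concerns the convergence to equilibrium for the relativistic Fokker-Planck equation \cite{DH,AC}
\begin{equation}\label{Eq}
\partial_t f+v\cdot\nabla_x f-\nabla V(x)\cdot\nabla_p f=\gamma\diver_p(D\nabla_p f+pf),\qquad x,p\in\R^d,\ t>0,
\end{equation}
where
\[
p_0:=\sqrt{1+\frac{|p|^2}{c^2}},\qquad v:=\frac{p}{p_0},\qquad D:=\frac1{p_0}\Big(I+\frac{p\otimes p}{c^2}\Big).
\]
The unknown $f$ is the density of particles with position $x$ and momentum $p$. Mass, charge and temperature are normalized to one. We keep the friction $\gamma>0$ and the speed of light $c\in(0,\infty]$ as parameters. For $c=\infty$ we have $v=p$ and $D=I$, and \eqref{Eq} is the classical kinetic Fokker-Planck equation. The equation conserves mass and has the \textit{global equilibrium}
\[
f_\infty=\rho_\infty(x)M(p),\qquad \rho_\infty:=\frac{e^{-V}}{\int e^{-V}dx},\qquad M:=\frac{e^{-E}}{\int e^{-E}dp},\qquad E:=\frac{|p|^2}{1+p_0}.
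\]
For finite $c$, the kinetic energy $E$ equals $c^2(p_0-1)$.

For the classical equation, exponential decay in weighted $L^2$ is usually derived from a Poincar\'e inequality for $\rho_\infty$ and a condition on the Hessian of $V$. The bound $|\nabla^2V|\le C(1+|\nabla V|)$ is used in \cite{Vil,DMS}. It was relaxed to
\begin{equation}\label{epscond}
|\nabla^2V|\le\eps|\nabla V|^2+C_\eps\qquad\text{for every }\eps>0
\end{equation}
in \cite{CHSG}. Chen, Grothaus, and Pfohl \cite{CGP} recently treated \eqref{epscond} for general kinetic energies and uniformly elliptic diffusion matrices. Both papers allow singular potentials, which we do not consider. Under the condition $\nabla^2V\ge-KI$, explicit rates were found by Cao, Lu, and Wang \cite{CLW} and by Fan, Li, and Lu \cite{FLL}; these have the optimal order for convex $V$. See also \cite{BS} for general kinetic energies.

For the relativistic equation, the spatially homogeneous problem was studied in \cite{Angst,FC} and the problem on the torus in \cite{Cal}. Arnold and Toshpulatov \cite[Theorem 2.2]{AT} proved exponential decay in $L^2$ for $c=\gamma=1$ and $V\in C^2$, assuming a Poincar\'e inequality and
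\begin{equation}\label{ATcond}
\Delta V\le c_1+\frac{c_2}{2}|\nabla V|^2\quad\text{with }c_2<1,\qquad|\nabla^2V|\le c_3(1+|\nabla V|).
\end{equation}
They left open whether the estimate is uniform as $c\to\infty$ \cite[Section 6]{AT}. For particle systems with singular forces, Duong, Nguyen, and Tao \cite{DNT} obtained algebraic mixing rates and the Newtonian limit on bounded time intervals.

We shall prove the uniformity in $c$, under hypotheses that contain \eqref{epscond}, \eqref{ATcond} and $\nabla^2V\ge-KI$, and that admit potentials without second derivatives. The best statement one could hope for is that the Poincar\'e inequality alone suffices, as it does for the overdamped equation. We show that this is false in every dimension, and we find the correct condition for one-dimensional and radial potentials. For arbitrary potentials we show that exponential decay is equivalent to a stationary estimate. To our knowledge these characterizations and counterexamples are new also for $c=\infty$.

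Section \ref{sec:main} contains the statements. The reduction to a stationary estimate is proven in Section \ref{sec:crit}, and the uniform decay in Section \ref{sec:unif}. Section \ref{sec:rad} treats one-dimensional and radial potentials, and Section \ref{sec:counter} gives the counterexamples. We conclude in Section \ref{sec:concl}. Two technical lemmas are proven in the Appendix.

\section{Setting and main results}\label{sec:main}
Throughout, \textit{$V$ is locally Lipschitz and $e^{-V}\in L^1(\R^d)$}. We use the notations
\[
H:=V+E,\qquad w:=p\cdot v,\qquad\beta:=1+\frac{4d}{c^2},\qquad|\xi|_D^2:=\xi\cdot D\xi,\qquad\nabla^*X:=X\cdot\nabla V-\diver X.
\]
Let $d\mu:=f_\infty\,dxdp$. The norm and scalar product of $L^2(\mu)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and $\cH$ is the subspace of functions with mean zero. Matrices carry the Frobenius norm. The function $h=(f-f_\infty)/f_\infty$ solves $\partial_th=\G h$, where
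\[
\G h:=\frac{\gamma}{M}\diver_p(MD\nabla_ph)-\T h,\qquad\T:=v\cdot\nabla_x-\nabla V\cdot\nabla_p.
\]
The closure of $\G$ on $C_c^\infty(\R^{2d})$ generates a contraction semigroup $P_t$ (Lemma \ref{lem:semi}). We denote by $m\ge0$ and $\kappa$ the best constants in the Poincar\'e inequalities
\[
m\Var_{\rho_\infty}u\le\int|\nabla_xu|^2\rho_\infty\,dx,\qquad\kappa\Var_Mu\le\int|\nabla_pu|_D^2M\,dp.
\]
Lemma \ref{lem:mom} shows that $\kappa\ge1/(4\beta^2)$.

By \textit{exponential decay} we mean that there are $C,\lambda>0$ with
\begin{equation}\label{decay}
\|P_th\|\le Ce^{-\lambda t}\|h\|\qquad\text{for all }h\in\cH,\ t\ge0.
\end{equation}
We call the decay \textit{uniform in $c$} if, for each $c_0>0$, \eqref{decay} holds with $C=2$ and the same $\lambda>0$ for all $c\in[c_0,\infty]$.

\begin{assumption}\label{ass}
At least one of the following two conditions holds.
\begin{enumerate}[i)]
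\item We have $m>0$ and $V=U+W$, where $W$ is globally Lipschitz, $U\in C^2(\R^d)$, and either $\nabla^2U\ge-KI$ or
\begin{equation}\label{weakH}
\nabla^2U\ge-(K+\theta|\nabla U|^2)I,\qquad\Delta U\le K+\theta'|\nabla U|^2,
\end{equation}
for some constants $K,\theta,\theta'\ge0$ with $\theta'+2\sqrt\theta<1$.
\item There are a bounded, globally Lipschitz vector field $Z$ and $\alpha>0$ such that $\nabla^*Z\ge\alpha$ a.e.\ outside a ball.
\end{enumerate}
\end{assumption}

Each of \eqref{epscond} and \eqref{ATcond} implies \eqref{weakH} with $U=V$. Condition $ii)$ holds with $Z=x/\sqrt{1+|x|^2}$ as soon as $\liminf_{|x|\to\infty}\frac{x}{|x|}\cdot\nabla V>0$, with no restriction on the size or the oscillation of $\nabla V$. Conditions of this type are familiar from Lyapunov methods \cite{Wu,BBCG}.

\begin{theorem}[\textbf{Exponential decay, uniformly in $c$}]\label{th:unif}\leavevmode
\begin{enumerate}[a)]
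\item Under Assumption \ref{ass}, exponential decay holds uniformly in $c$, for every $\gamma>0$.
\item If $V\in C^2$, $m>0$ and $\nabla^2V\ge-KI$ with $K\ge0$, then for all $c\in(0,\infty]$ the estimate \eqref{decay} holds with
\[
C=2,\qquad\lambda=\frac{1}{16\beta^2}\,\frac{\gamma m}{m+K+\gamma^2}.
\]
\item For any $V$, the estimate \eqref{decay} implies $\lambda\le C\min\{2\gamma,\,4\beta^2m/\gamma\}$, and $\lambda\le Cc\sqrt m$ if $c<\infty$.
\end{enumerate}
\end{theorem}

Part $a)$ answers the question of \cite{AT}. For convex $V\in C^2$, parts $b)$ and $c)$ show that the best rate with $C=2$ is $\min\{\gamma,m/\gamma\}$, up to factors that depend only on $d/c^2$. For $c=\infty$, $b)$ recovers the rate of \cite{CLW,FLL} up to a numerical factor. Part $c)$ also shows that the Poincar\'e inequality is necessary, and that the restriction $c\ge c_0$ cannot be dropped.

The next result has no further hypothesis on the regularity or growth of $V$.

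\begin{theorem}[\textbf{One-dimensional and radial potentials}]\label{th:rad}
Let $d=1$, or let $V$ be radial. The following are equivalent.
\begin{enumerate}[i)]
\item Exponential decay holds for some $c\in(0,\infty]$ and some $\gamma>0$.
\item Exponential decay holds uniformly in $c$, for every $\gamma>0$.
\item There is $B\ge1$ such that both profiles $V(r):=V(\pm re_1)$ satisfy
\begin{equation}\label{M}
\int_{r_1}^{r_2}e^{-V(r)}dr\le B\min\{1,r_2-r_1\}\big(e^{-V(r_1)}+e^{-V(r_2)}\big)\qquad\text{for all }0\le r_1<r_2.
\end{equation}
\end{enumerate}
\end{theorem}

For long intervals, \eqref{M} is Cheeger's isoperimetric inequality. For short intervals it says that the mean density in a well is at most a constant times the density at its rim. The condition is stable under bounded perturbations of $V$. Without symmetry, this stability is lost.

\begin{theorem}[\textbf{The Poincar\'e inequality is not sufficient}]\label{th:counter}\leavevmode
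\begin{enumerate}[a)]
\item For $d=1$ there is $V\in C^\infty$ with $m>0$ such that exponential decay fails for all $c$ and $\gamma$.
\item Let $d\ge2$, $c\in(0,\infty]$, $\gamma,\delta>0$ and $0<\alpha<\frac13$. For every locally Lipschitz $U$ with $e^{-U}\in L^1$ there is $W\in C^\infty(\R^d)$ with $\|W\|_{C^\alpha(\R^d)}\le\delta$ such that exponential decay fails for $V=U+W$.
\end{enumerate}
\end{theorem}

Here the $C^\alpha$ norm includes the supremum norm. For $U=|x|^2/2$, the density $\rho_\infty$ in $b)$ is a bounded perturbation of a Gaussian, so it satisfies the Poincar\'e, Cheeger and logarithmic Sobolev inequalities. More generally, for $d\ge2$ no nonvacuous condition that is stable under bounded perturbations of $V$ can imply exponential decay.

These results follow from a criterion valid for all potentials. Let
\[
s:=\inf\{\|\G h\|:\ h\in\Dom\G\cap\cH,\ \|h\|=1\}.
\]

\begin{theorem}[\textbf{Criterion for arbitrary potentials}]\label{th:crit}
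For $0<\lambda<\gamma\kappa/2$ the following are equivalent.
\begin{enumerate}[i)]
\item The estimate \eqref{decay} holds with $C=\gamma\kappa/(\gamma\kappa-2\lambda)$.
\item For each $h\in C_c^\infty\cap\cH$ there is $C_h$ with $\|P_th\|_{L^1(\mu)}\le C_he^{-\lambda t}$ for all $t\ge0$.
\item The operator $\G$ on $\cH$ has no spectrum in the real interval $(-\lambda,0]$.
\end{enumerate}
Moreover, exponential decay holds if and only if $s>0$. In that case \eqref{decay} holds with
\begin{equation}\label{rate}
C=2,\qquad\lambda=\min\{s,\gamma/(16\beta^2)\}.
\end{equation}
Conversely, \eqref{decay} always implies $s\ge\lambda/C$.
\end{theorem}

The constant in $i)$ and the range of $\lambda$ are sharp; see Remark \ref{rem:sharp}. For reversible processes, the passage from $ii)$ to $i)$ is classical \cite{RR,RW}. The number $s$ is the singular value gap of Chatterjee \cite{Cha}. For general Markov processes it governs the \textit{time-averaged} semigroup \cite{EL}, and for Langevin dynamics it was estimated in \cite{BFLS}. Here it controls $P_t$ itself.

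\section{Reduction to a stationary estimate}\label{sec:crit}
\subsection{Preliminaries}
Direct computation gives
\begin{equation}\label{ident}
\begin{gathered}
\nabla E=v,\qquad Dv=p,\qquad(\nabla^2E)^{-1}=p_0^2D,\qquad p_0^{-1}I\le D\le p_0I,\\
|v|^2\le w=|p||v|=|v|_D^2,\qquad p_0\le1+w/c^2.
\end{gathered}
\end{equation}
We define
\[
\Pi h:=\int hM\,dp,\qquad Rh(x,p):=h(x,-p),\qquad\cD(h,\phi):=\int\nabla_ph\cdot D\nabla_p\bar\phi\,d\mu,\qquad\cD(h):=\cD(h,h).
\]
Functions are real, except in the spectral argument below and in Section \ref{sec:counter}. The next two lemmas are proven in the Appendix.

\begin{lemma}\label{lem:mom}
For all $c\in(0,\infty]$ we have $\int v_ip_jM\,dp=\delta_{ij}$, $\Var_ME\ge d/2$, and
\begin{equation}\label{moments}
\int p_0M\,dp\le\beta,\quad\int p_1^2M\,dp\le\beta,\quad\int p_0p_1^2M\,dp\le\beta^2,\quad\int|p|^2wM\,dp\le d(d+2)\beta.
\end{equation}
Moreover, $\kappa\ge1/(4\beta^2)$, and every $h\in L^2(\mu)$ with $\cD(h)<\infty$ satisfies
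\begin{equation}\label{weight}
\int h^2w\,d\mu\le2d\|h\|^2+4\cD(h).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:semi}
The closure of $\G$ on $C_c^\infty(\R^{2d})$ generates a contraction semigroup on $L^2(\mu)$. We have $\G^*=R\G R$ and $\G1=\G^*1=0$. For $h\in\Dom\G$,
\begin{equation}\label{weak}
\operatorname{Re}\langle\G h,h\rangle=-\gamma\cD(h),\qquad\langle\G h,\phi\rangle=\langle h,\T\phi\rangle-\gamma\cD(h,\phi),
\end{equation}
whenever $\phi$ is locally Lipschitz, $\phi,\T\phi\in L^2(\mu)$ and $\cD(\phi)<\infty$.
\end{lemma}

In particular, $\cD(h)$ is continuous in the graph norm of $\G$.

\subsection{Proof of Theorem \ref{th:crit}}
Let $\nu:=\gamma\kappa$. The odd part $(h-Rh)/2$ of $h$ is also the odd part of $h-\Pi h$. Hence, for $h\in\Dom\G$,
\begin{equation}\label{odd}
-\operatorname{Re}\langle\G h,h\rangle\ge\nu\|h-\Pi h\|^2\ge\frac\nu4\|h-Rh\|^2=\frac\nu2\big(\|h\|^2-\langle h,Rh\rangle\big).
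\end{equation}

\noindent\textbf{Step 1, $ii)$ implies $i)$:}
Let $h\in C_c^\infty\cap\cH$ with $\|h\|=1$. Since $P_t^*=RP_tR$, we have
\[
\langle P_th,RP_th\rangle=\langle Rh,P_{2t}h\rangle.
\]
So \eqref{odd} gives $\frac{d}{dt}\|P_th\|^2\le-\nu\|P_th\|^2+\nu\langle Rh,P_{2t}h\rangle$, and therefore
\begin{equation}\label{key}
\|P_th\|^2\le e^{-\nu t}+\nu\int_0^te^{-\nu(t-\tau)}\langle Rh,P_{2\tau}h\rangle\,d\tau.
\end{equation}
By $ii)$, the scalar product is at most $\|h\|_\infty C_he^{-2\lambda\tau}$. As $2\lambda<\nu$, it follows that $S:=\sup_te^{\lambda t}\|P_th\|$ is finite. Clearly $S\ge1$. Now we bound the same scalar product by $Se^{-2\lambda\tau}$. Then \eqref{key} yields
\[
e^{2\lambda t}\|P_th\|^2\le e^{-(\nu-2\lambda)t}+\frac{\nu S}{\nu-2\lambda}\big(1-e^{-(\nu-2\lambda)t}\big)\le\frac{\nu S}{\nu-2\lambda}.
\]
Thus $S^2\le\nu S/(\nu-2\lambda)$, and $i)$ follows by density. Conversely, $i)$ implies $ii)$, and it implies $iii)$ by the Laplace formula for the resolvent.

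\medskip\noindent\textbf{Step 2, $iii)$ implies $i)$:}
Fix $0<\lambda'<\lambda$. Let $z=a+ib$ with $a\ge-\lambda'$, let $h\in\Dom\G\cap\cH$ with $\|h\|=1$, and put $\eps:=\|(\G-z)h\|$. Suppose that $\eps\le(\nu-2\lambda')/4$. Then \eqref{odd} gives
\[
\langle h,Rh\rangle\ge1-\frac{2(\lambda'+\eps)}{\nu}\ge\frac{\nu-2\lambda'}{2\nu}.
\]
The operator $R\G$ is self-adjoint, so $\langle\G h,Rh\rangle$ is real. (This is the mechanism that makes small eigenvalues real in \cite{HHS}.) Taking the imaginary part of $\langle(\G-z)h,Rh\rangle$, we find $|b|\langle h,Rh\rangle\le\eps$. Hence
\[
\|(\G-a)h\|\le\Big(1+\frac{2\nu}{\nu-2\lambda'}\Big)\eps.
\]
By $iii)$ and contractivity, $\|(\G-a)^{-1}\|$ is bounded for $a\in[-\lambda',\infty)$. So $\eps$ has a positive lower bound that is independent of $z$ and $h$.

The half-plane $\operatorname{Re}z\ge-\lambda'$ is connected and meets the resolvent set. By the Neumann series it lies in the resolvent set, and the resolvent is bounded there. The Gearhart-Pr\"uss theorem \cite[Theorem V.1.11]{EN} states that a $C_0$-semigroup on a Hilbert space is exponentially stable if its resolvent is bounded on $\operatorname{Re}z>0$. Applied to $e^{\lambda't}P_t$, it gives $ii)$ with $\lambda'$. Step 1 gives $i)$ with $\lambda'$, and we let $\lambda'\uparrow\lambda$.

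\medskip\noindent\textbf{Step 3, the role of $s$:}
If $s>0$, then both $\G$ and $\G^*=R\G R$ are bounded below on $\cH$. So $\G$ is invertible there, with $\|\G^{-1}\|=1/s$, and $iii)$ holds for $\lambda\le s$. Since $\gamma/(16\beta^2)\le\nu/4$, we obtain \eqref{rate}. Conversely, \eqref{decay} gives $\G^{-1}=-\int_0^\infty P_t\,dt$ on $\cH$, so $1/s\le C/\lambda$.\qed

\begin{remark}\label{rem:sharp}
Let $d=1$, $c=\infty$ and $V=\omega^2x^2/2$ with $\gamma>2\omega>0$, so that $\kappa=1$. Let $\lambda<\gamma/2$ solve $\lambda(\gamma-\lambda)=\omega^2$. The spectrum of $\G$ consists of the numbers $-j\lambda-k(\gamma-\lambda)$ with integers $j,k\ge0$ \cite{MPP}, so $iii)$ holds. On the orthonormal pair $\omega x,\,p$ the generator acts by $\big(\begin{smallmatrix}0&\omega\\-\omega&-\gamma\end{smallmatrix}\big)$. The eigenprojection for $-\lambda$ has norm $(\omega^2+\lambda^2)/(\omega^2-\lambda^2)=\gamma/(\gamma-2\lambda)$. Hence the constant in $i)$ cannot be lowered. For $\gamma=2\omega$, $iii)$ holds with $\lambda=\gamma/2$, but the matrix is a Jordan block and \eqref{decay} fails at this rate for every $C$.
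\end{remark}

\section{Exponential decay and the Newtonian limit $c\to\infty$}\label{sec:unif}
\subsection{Three stationary estimates}
The first estimate controls $\Pi h$ through solutions of a divergence equation, in the spirit of \cite{AAMN,CLW,DHHM}. By Theorem \ref{th:crit} we need no time variable. We test with the momentum $p$ and not with the velocity $v$, so that the force enters only through $\nabla^*X$.

\begin{lemma}\label{lem:div}
If $h\in\Dom\G$ and $X=X(x)$ is an $H^1$ vector field with compact support, then
\begin{equation}\label{div}
|\langle\Pi h,\nabla^*X\rangle|\le\beta\,\cD(h)^{1/2}\big(\|\nabla X\|+\gamma\|X\|\big)+\beta\|\G h\|\|X\|.
\end{equation}
\end{lemma}
\begin{proof}
By density, we may take $h$ and $X$ in $C_c^\infty$. Let $\phi:=X\cdot p$ and $A_{ij}:=\partial_iX_j$. Then
\begin{equation}\label{TXp}
\T\phi=\sum_{i,j}(v_ip_j-\delta_{ij})A_{ij}-\nabla^*X.
\end{equation}
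Since $\nabla M=-vM$, integration by parts and \eqref{weak} give
\[
\langle\Pi h,\nabla^*X\rangle=\int\nabla_ph\cdot Ap\,d\mu-\gamma\cD(h,\phi)-\langle\G h,\phi\rangle.
\]
We have $D^{-1}\le p_0I$, and $\int p_0|Ap|^2M\,dp\le\beta^2|A|^2$ by \eqref{moments}. Also $\cD(\phi)$ and $\|\phi\|^2$ are at most $\beta\|X\|^2$. The Cauchy-Schwarz inequality now yields \eqref{div}.
\end{proof}

The second estimate uses a bounded multiplier on phase space.

\begin{lemma}\label{lem:mult}
Fix $c_0,\gamma>0$. Suppose there are $C_0,r_0>0$ such that, for each $c\ge c_0$, some locally Lipschitz $\Phi(x,p)$ and measurable $q(x,p)$ satisfy, almost everywhere,
\[
|\Phi|\le C_0,\qquad|\nabla_p\Phi|_D^2+|q|\le C_0(1+w),\qquad-\T\Phi\ge q,\qquad\Pi q\ge1/C_0\ \text{ for }|x|\ge r_0.
\]
Then $\inf_{c\ge c_0}s>0$.
\end{lemma}
\begin{proof}
Constants below do not depend on $c$. Let $h\in C_c^\infty$, $g:=\Pi h$ and $\|h\|_w^2:=\int h^2(1+w)\,d\mu$. Integration by parts gives
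\[
\langle\G h,h\Phi\rangle=\frac12\int h^2\,\T\Phi\,d\mu-\gamma\int\Phi|\nabla_ph|_D^2\,d\mu-\gamma\int h\nabla_ph\cdot D\nabla_p\Phi\,d\mu.
\]
Consequently,
\[
\int h^2q\,d\mu\le C\big(\|\G h\|\|h\|+\cD(h)+\cD(h)^{1/2}\|h\|_w\big).
\]
Lemma \ref{lem:mom} gives $\|h-g\|_w^2\le C\cD(h)$ and $\|h\|_w^2+\|g\|_w^2\le C(\|h\|^2+\cD(h))$. Since $|\int(h^2-g^2)q\,d\mu|\le C\|h-g\|_w\|h+g\|_w$, we may replace $h^2q$ by $g^2\Pi q$ on the left. The function $\Pi q$ is bounded, and it is at least $1/C_0$ outside $\Omega:=\{|x|<r_0\}$. Young's inequality therefore gives
\begin{equation}\label{tight}
\|h\|^2\le C\Big(\|\G h\|^2+\cD(h)+\int_\Omega g^2dx\Big).
\end{equation}
This extends by density to $\Dom\G$.

Now let $h\in\Dom\G\cap\cH$, and let $b$ be the Lebesgue mean of $g$ over $\Omega$. By Bogovski\u{\i}'s theorem \cite[Section III.3]{Galdi} there is $Y\in H_0^1(\Omega)^d$ with $\diver Y=g-b$ and $\|Y\|_{H^1}\le C\|g-b\|_{L^2(\Omega)}$. We apply \eqref{div} to $h-b$ and $X=-Y/\rho_\infty$, for which $\nabla^*X=1_\Omega(g-b)/\rho_\infty$. This gives $\int_\Omega(g-b)^2dx\le C(\cD(h)+\|\G h\|^2)$. Then \eqref{tight} for $h-b$ and \eqref{weak} show that
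\[
\|h\|^2\le\|h-b\|^2\le C\big(\|\G h\|^2+\|\G h\|\|h\|\big).
\]
Hence $\|h\|\le C\|\G h\|$.
\end{proof}

The third estimate gives necessary conditions.

\begin{lemma}\label{lem:nec}
If $\phi$ is as in Lemma \ref{lem:semi} and is even in $p$, then
\[
\sqrt{s\Var_\mu\phi}\le\sqrt{\gamma\cD(\phi)}+\|\T\phi\|/\sqrt{\gamma\kappa}.
\]
\end{lemma}
\begin{proof}
We may assume $s>0$. Let $h\in\cH$ solve $\G h=\phi-\int\phi\,d\mu$. Then $\gamma\cD(h)\le s^{-1}\Var_\mu\phi$. Since $\T\phi$ is odd in $p$, \eqref{weak} gives
\[
\Var_\mu\phi=\langle h-\Pi h,\T\phi\rangle-\gamma\cD(h,\phi)\le\cD(h)^{1/2}\big(\kappa^{-1/2}\|\T\phi\|+\gamma\cD(\phi)^{1/2}\big).
\]
The claim follows from these two bounds.
\end{proof}

\subsection{Proof of Theorem \ref{th:unif}}
By \eqref{rate}, parts $a)$ and $b)$ require only lower bounds for $s$.

\medskip\noindent\textbf{Step 1, the divergence equation:}
Suppose that for each $g$ in a dense set of mean-zero functions in $L^2(\rho_\infty)$ there is a compactly supported Lipschitz field $X$ with
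\begin{equation}\label{lions}
\nabla^*X=g,\qquad\|X\|\le A_0\|g\|,\qquad\|\nabla X\|\le A_1\|g\|.
\end{equation}
Let $h\in\Dom\G\cap\cH$, $\|h\|=1$ and $\eps:=\|\G h\|$, so that $\cD(h)\le\eps/\gamma$. If $\eps\le\gamma$, then $\eps\le\gamma\sqrt{\eps/\gamma}$, and \eqref{div} gives $\|\Pi h\|\le\beta(A_1+2\gamma A_0)\sqrt{\eps/\gamma}$. Also $\|h-\Pi h\|^2\le4\beta^2\eps/\gamma$. Adding the squares, we find that $\eps$ is at least the right side of
\begin{equation}\label{sbound}
s\ge\frac{\gamma}{\beta^2\,[4+(A_1+2\gamma A_0)^2]}.
\end{equation}
This is also true when $\eps>\gamma$, so \eqref{sbound} holds. Note that \eqref{lions} does not involve $c$.

\medskip\noindent\textbf{Step 2, Assumption \ref{ass} $i)$ and part $b)$:}
First let $V=U$. The operator $\nabla^*\nabla$ is essentially self-adjoint on $C_c^\infty(\R^d)$ in $L^2(\rho_\infty)$ \cite{BKR}, and its kernel consists of the constants. So the functions $g=\nabla^*\nabla u$ with $u\in C_c^\infty$ are dense among those with mean zero. For $X=\nabla u$, the Poincar\'e inequality gives $\|X\|^2\le\|g\|^2/m$. Bochner's identity reads
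\[
\|\nabla X\|^2+\int X\cdot\nabla^2V\,X\,\rho_\infty\,dx=\|g\|^2.
\]
If $\nabla^2V\ge-KI$, then \eqref{lions} holds with $A_0^2=1/m$ and $A_1^2=1+K/m$. Since $(A_1+2\gamma A_0)^2\le5(A_1^2+\gamma^2A_0^2)$, \eqref{sbound} gives $s\ge\gamma m/[9\beta^2(m+K+\gamma^2)]$. This proves $b)$.

Under \eqref{weakH}, put $N:=\|\,|\nabla V|X\|$. Then
\[
N^2=\int\diver(|X|^2\nabla V)\rho_\infty\,dx\le K\|X\|^2+\theta'N^2+2N\|\nabla X\|,
\]
so $N\le\frac{2}{1-\theta'}\|\nabla X\|+C\|X\|$. Bochner's identity gives $\|\nabla X\|\le\|g\|+\sqrt K\|X\|+\sqrt\theta N$. As $2\sqrt\theta<1-\theta'$, \eqref{lions} follows.

Now let $V=U+W$. A mollification of $W$ has bounded gradient and Hessian, and it differs from $W$ by a bounded Lipschitz function. Adding it to $U$ preserves our hypotheses, with a larger $K$ and slightly larger $\theta,\theta'$. So we may assume that $W$ is bounded. Then $e^{-U}$ also satisfies a Poincar\'e inequality. If $X_U$ solves \eqref{lions} for the potential $U$ and the datum $e^{-W}g$, then $e^WX_U$ solves it for $V$ and $g$, with larger constants.

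\medskip\noindent\textbf{Step 3, Assumption \ref{ass} $ii)$:}
Let $\Phi:=N\tanh(Z\cdot p/N)$ with a large number $N$, and let $b:=\cosh^{-2}(Z\cdot p/N)$. By \eqref{TXp},
\[
-\T\Phi\ge q:=b\Big(\min\{\nabla^*Z,\alpha\}-\sum_{i,j}(v_ip_j-\delta_{ij})\partial_iZ_j\Big).
\]
The function $\nabla^*Z$ is bounded below, so $|q|\le C(1+w)$. Also $|\nabla_p\Phi|_D^2\le Cp_0\le C(1+w)$. Finally, $0\le1-b\le C|p|^2/N^2$, and Lemma \ref{lem:mom} gives $\Pi q\ge\alpha-CN^{-2}$ outside a ball. The constants are uniform for $c\ge c_0$, so Lemma \ref{lem:mult} applies when $N$ is large. This completes $a)$.

\medskip\noindent\textbf{Step 4, part $c)$:}
Recall that $\lambda\le Cs$. For $\phi\in C_c^\infty(\R^d_x)$ we have $\cD(\phi)=0$ and $\|\T\phi\|\le\|\nabla\phi\|$. So Lemma \ref{lem:nec} gives $s\le m/(\gamma\kappa)\le4\beta^2m/\gamma$. By \eqref{weak} and $R\phi=\phi$, such $\phi$ lie in $\Dom\G$ with $\G\phi=-v\cdot\nabla\phi$. As $|v|\le c$, we get $s\le c\sqrt m$.

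Next, the truncations $\phi_n:=\max\{-n,\min\{H,n\}\}$ satisfy $\T\phi_n=0$ and $\cD(\phi_n)\le\int wM\,dp=d$. By Fatou's lemma, $\liminf_n\Var_\mu\phi_n\ge\Var_ME\ge d/2$. Lemma \ref{lem:nec} gives $s\le2\gamma$.\qed

\section{One-dimensional and radial potentials}\label{sec:rad}
We prove Theorem \ref{th:rad}. Let $r=|x|$. If $d=1$, the constructions are made on each half-line separately. Clearly $ii)$ implies $i)$.

\subsection{Necessity of condition \eqref{M}}
Assume $s>0$. Choose $r_0\ge1$ with $\mu(|x|>r_0)\le1/2$. By continuity and integrability of $e^{-V}$, it suffices to prove \eqref{M} for $r_1\ge r_0$. It also suffices to consider $r_2\le r_1+1$ and $r_2=\infty$, where we set $V(\infty):=\infty$. Define
\[
A:=\{r_1<r<r_2\},\qquad S:=A\cap\{r<r_1+1\},\qquad k:=\min\{V(r_1),V(r_2)\},
\]
\[
\phi:=1_A(x)\min\big\{1,\ \max\{k-H,\ \operatorname{dist}(x,\partial A)\}\big\}.
\]
Since $H\ge k$ for $x\in\partial A$, the function $\phi$ is locally Lipschitz. It is even in $p$, and it equals one on $A\times\R^d$ outside $\Sigma:=\{x\in S,\ H>k-1\}$. By $\T H=0$ and \eqref{ident}, both $|\T\phi|^2$ and $|\nabla_p\phi|_D^2$ are at most $w1_\Sigma$.

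Write $\mu_A:=\mu(A\times\R^d)\le1/2$. Then $\|\phi\|^2\le2\Var_\mu\phi$, and Lemma \ref{lem:nec} gives
\[
\mu_A\le\|\phi\|^2+\mu(\Sigma)\le C\int_\Sigma(1+w)\,d\mu.
\]
On $\Sigma$ we have $e^{-H}\le e^{(1-k)/2}e^{-H/2}$. Therefore
\[
\mu_A\le Ce^{-k/2}\int_Se^{-V/2}dx\le Ce^{-k/2}|S|^{1/2}\mu_A^{1/2},
\]
that is, $\mu_A\le C|S|e^{-k}$. Finally, $|S|\le Cr_1^{d-1}\min\{1,r_2-r_1\}$ and $r_1^{d-1}\int_{r_1}^{r_2}e^{-V}dr\le C\mu_A$. This proves \eqref{M}.\qed

\subsection{Sufficiency of condition \eqref{M}}
We construct a multiplier for Lemma \ref{lem:mult} whose transport derivative does not involve $V'$. Let $\bar V(r):=\max_{[0,r]}V$.

\medskip\noindent\textbf{Step 1, an increasing envelope:}
In \eqref{M}, let $r_2\to\infty$ along a sequence with $e^{-V(r_2)}\to0$. Optimizing over $r_1\le r$, we obtain $\int_r^\infty e^{-V}\le Be^{-\bar V(r)}$. Hence $\ell e^{-\bar V(r+\ell)}\le Be^{-\bar V(r)}$ for all $\ell>0$. With $\alpha:=1/(eB)$, this shows $\bar V(r+1/\alpha)\ge\bar V(r)+1$. It follows that the locally Lipschitz function
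\[
\tilde V(r):=\max_{0\le t\le r}\big(V(t)+\alpha(r-t)\big)\qquad\text{satisfies}\qquad\tilde V'\ge\alpha,\quad\bar V\le\tilde V\le\bar V+1.
\]

\noindent\textbf{Step 2, decomposition of the wells:}
We use a Calder\'on-Zygmund type decomposition of $e^{-V}$. For $k\in\mathbb Z$ let $O_k:=\{r>0:V(r)<k\le\bar V(r)\}$. This set is open. Each of its components $J$ is a bounded interval with $V=k$ at both ends. By \eqref{M},
\[
|J|e^{-k}\le\int_Je^{-V}dr\le2B\min\{1,|J|\}e^{-k}.
\]
In particular, $|J|\le2B$. Let $\varrho_k$ be the mean of $e^{-V}$ on each component of $O_k$, and let $\varrho_k:=e^{-V}$ outside $O_k$. Then $\varrho_k(r)\le2Be^{-k}$ whenever $k\le\bar V(r)$. We define
\[
b_k:=1_{O_k}(\varrho_{k-1}-\varrho_k),\qquad X_k(r):=-e^k\int_0^rb_k(t)\,dt.
\]
A component of $O_{k-1}$ that meets a component $J$ of $O_k$ is contained in $J$. So $b_k$ has mean zero on $J$. Since $|b_k|\le2eBe^{-k}$, the function $X_k$ vanishes outside $O_k$, and $|X_k|+|X_k'|\le C$ uniformly in $k$. The sum over $V(r)<k\le\bar V(r)$ telescopes:
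\begin{equation}\label{tele}
\sum_kb_k(r)=e^{-V(r)}-\varrho_{\lfloor\bar V(r)\rfloor}(r)\ge e^{-V(r)}-2eBe^{-\bar V(r)}.
\end{equation}

\noindent\textbf{Step 3, the multiplier:}
Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Let $\Lambda:=2e^2B/\alpha$ and
\[
F(r,z):=\Lambda\chi(z-\tilde V(r))+\sum_k\chi'(z-k)X_k(r).
\]
For each $z$ at most one term of the sum is nonzero. So $F$ and $\partial_zF$ are bounded. Moreover, $F=0$ for $z\le V(r)+1$, and
\[
-\partial_rF\ge\Gamma(r,z):=\Lambda\alpha\chi'(z-\tilde V(r))+\sum_k\chi'(z-k)e^kb_k(r),
\]
where $\Gamma$ is bounded.

We write $p=p_r\frac xr+p_\perp$, $v_r:=p_r/p_0$ and $\eta:=(1-|p_\perp|)_+$. For $d=1$ we have $p_\perp=0$ and $\eta=1$. Let $\zeta(r)\in[0,1]$ be smooth, with $\zeta=0$ for $r\le1$ and $\zeta=1$ for $r\ge2$. We define
\[
\Phi:=\zeta(r)\operatorname{sign}(p_r)\,\eta\,F(r,H).
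\]
If $p_r=0$ and $|p_\perp|\le1$, then $H\le V+\frac12$. Hence $\Phi$ vanishes near $\{p_r=0\}$ and is locally Lipschitz. It is bounded, and $|\nabla_p\Phi|_D^2\le C(p_0+w)\le C(1+w)$ for $c\ge c_0$.

We have $\T r=v_r$ and $\T H=0$. Conservation of the angular momentum $r|p_\perp|$ gives $\T|p_\perp|=-v_r|p_\perp|/r$. Therefore
\[
-\T\Phi\ge q:=\zeta(r)|v_r|\,\eta\,\Gamma(r,H)-\frac{C|v|}{1+r},\qquad|q|\le C(1+w).
\]
To compute $\Pi q$, we change variables from $p_r$ to $H$ on each of the half-lines $\pm p_r>0$, using $\partial_{p_r}H=v_r$. For any $\ell\ge V(r)$ this gives
\[
\int|v_r|\,\eta\,\chi'(H-\ell)M\,dp=a_c\,e^{V(r)-\ell},\qquad a_c:=\frac{2\int\eta\,dp_\perp\int\chi'(z)e^{-z}dz}{\int e^{-E}dp}.
\]
Since $E$ increases with $c$, we have $a_c\ge a_{c_0}>0$. By \eqref{tele}, Step 1 and the choice of $\Lambda$, we obtain for $r\ge2$
\[
\Pi q\ge a_ce^{V}\Big(\Lambda\alpha e^{-\tilde V}+\sum_kb_k\Big)-\frac Cr\ge a_{c_0}-\frac Cr.
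\]
Lemma \ref{lem:mult} and \eqref{rate} now give $ii)$. This completes the proof of Theorem \ref{th:rad}.\qed

\section{Failure of exponential decay}\label{sec:counter}
We prove Theorem \ref{th:counter}. Fix $\xi\in C_c^\infty(-1,1)$ with $0\le\xi\le\xi(0)=1$.

\subsection{Thin barriers in dimension one}
Let
\[
V(x):=\sqrt{1+x^2}+\sum_{n\ge1}n\,\xi\big(e^{2n}(x-n)\big).
\]
Each barrier contributes at most a constant to the integral of $e^V$. So on both half-lines $\int_0^re^V\le Ce^r$ and $\int_r^\infty e^{-V}\le e^{-r}$. The product of these integrals is bounded, which by Muckenhoupt's criterion \cite[Section 4.5]{BGL} gives $m>0$. On the other hand, $\int_n^\infty e^{-V}\ge e^{-n}/C$, while $e^{-V(n)}\le e^{-2n}$. So \eqref{M} fails, and Theorem \ref{th:rad} proves $a)$.\qed

\subsection{Small perturbations in dimension $d\ge2$}
The construction is a deterministic version of stochastic acceleration \cite{KP}. Thin corrugated layers deflect the particles so often that they cannot cross a slab.

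For $n\ge4$ let
\[
\ell:=n^{-2},\qquad\eps:=n^{-3},\qquad a:=n^{-1}\log n.
\]
For $x_1\in[j'\ell,(j'+1)\ell)$ with $j'\in\mathbb Z$, put $y:=x_1-(j'+\frac12)\ell$ and $\sigma:=y/\eps\in[-\frac n2,\frac n2)$. We define
\[
W_n(x):=a\,\xi(\sigma)\cos(x_2/\eps),\qquad S_j:=\{j<x_1<j+1\},\quad j\ge1.
\]
The function $1_{S_j}W_n$ is smooth, and its $C^\alpha$ norm is at most $Ca\eps^{-\alpha}=Cn^{3\alpha-1}\log n\to0$.

We claim that for each $j$ and all large $n$, \textit{every potential $V$ with $|V-U|\le1$ on $\R^d$ and $V=U+W_n$ on $S_j$ has $s\le1/j$}. Given the claim, we take $W:=\sum_j1_{S_j}W_{n_j}$ with $n_j$ increasing fast enough. Then $\|W\|_{C^\alpha}\le\min\{\delta,1\}$, and $U+W$ has $s=0$. By Theorem \ref{th:crit}, this proves $b)$.

Suppose that the claim fails for some $j$. Along a subsequence there are then such potentials $V_n$ with $s>1/j$. Let $\G_n$ and $\mu_n$ be their generators and equilibria, and let $\mu_U$ be the equilibrium for $U$.

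\medskip\noindent\textbf{Step 1, a weak limit with nonzero flux:}
Fix $0\ne\phi\in C_c^\infty(j,j+1)$, regarded as a function of $x_1$. Let $h_n$ be the mean-zero solution of $\G_nh_n=\phi-\int\phi\,d\mu_n$. The measures $\mu_n$ are uniformly comparable to $\mu_U$. So $h_n$ and $|\nabla_ph_n|_D$ are bounded in $L^2(\mu_U)$. Along a further subsequence, $h_n\rightharpoonup h$ in $L^2(\mu_U)$, and $\nabla_ph\in L^2_{\rm loc}$.

By \eqref{weak}, $\int h_nv_1\phi'\,d\mu_n=\Var_{\mu_n}\phi\ge1/C$. On $S_j$ we have $\mu_n=z_ne^{-W_n}\mu_U$ with $z_n\in[1/e,e]$, and $W_n\to0$ uniformly. Hence
\begin{equation}\label{flux}
\int h\,v_1\phi'(x_1)\,d\mu_U>0.
\end{equation}

In the rest of the proof, integrals are taken with respect to Lebesgue measure. Fix a compact set $Q\subset S_j\times\{p_1\ne0\}$. For Lipschitz $\psi$ supported in $Q$, we use \eqref{weak} with $\psi$ divided by the density of $\mu_n$. This gives
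\begin{equation}\label{loc}
\int h_n\,v\cdot\nabla_x\psi-\int h_n\nabla W_n\cdot\nabla_p\psi=O\big(\|\psi\|_\infty+\|\nabla_p\psi\|_\infty\big).
\end{equation}
Let $\tau:=p_2/p_1$ and $\Theta:=x_2/\eps-\tau\sigma$. Inside each cell, $v\cdot\nabla_x\Theta=0$ and $\partial_{p_2}\Theta=-\sigma/p_1$. Suppose that $g$ is supported in $Q$, and that $g$ and $\nabla_pg$ are bounded uniformly in $n$. Integrating by parts in $p_2$ where $|\sigma|\ge1$, we get for $k\in\{1,2\}$
\begin{equation}\label{osc}
\Big|\int h_ne^{ik\Theta}g\Big|\le C\big\|\min\{1,|\sigma|^{-1}\}\big\|_{L^2(\operatorname{supp}g)}.
\end{equation}

\noindent\textbf{Step 2, averages over the layers:}
Let $A(\sigma,x,p)$ be smooth with compact support in $(-1,1)\times Q$. We show that
\begin{equation}\label{layer}
n\int h_nA\to\int h\Big(\int A\,d\sigma\Big),\qquad n\int h_ne^{2ix_2/\eps}A\to0,
\end{equation}
where on the left $A$ is evaluated at $\sigma=\sigma(x_1)$. For $k\in\{0,2\}$ let $\hat A:=\int e^{ik\tau\sigma}A\,d\sigma$ and
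\[
\psi:=\frac{\ell}{v_1}e^{ik\Theta}\Big(\int_{-\infty}^\sigma e^{ik\tau\sigma'}A(\sigma',x,p)\,d\sigma'-\Big(\frac y\ell+\frac12\Big)\hat A\Big).
\]
This function vanishes at $y=\pm\ell/2$, so it is Lipschitz. We have $\|\psi\|_\infty=O(\ell)$, $\|\nabla_p\psi\|_\infty=O(\ell n)$, and
\[
v\cdot\nabla_x\psi=ne^{ikx_2/\eps}A-e^{ik\Theta}\hat A+O(\ell).
\]
The layers fill a fraction $O(1/n)$ of the volume. Integrating by parts in $p$, we therefore find
\[
\Big|\int h_n\nabla W_n\cdot\nabla_p\psi\Big|\le C\ell\|\nabla W_n\|_{L^2(Q)}\le C\ell\,\frac a\eps\,n^{-1/2}=C\frac{\log n}{\sqrt n}.
\]
So \eqref{loc} gives $n\int h_ne^{ikx_2/\eps}A-\int h_ne^{ik\Theta}\hat A\to0$. For $k=0$ the last integral tends to $\int h\hat A$. For $k=2$ it is $O(n^{-1/2})$ by \eqref{osc}. This proves \eqref{layer}.

\medskip\noindent\textbf{Step 3, the limit is invariant under rotations:}
Let $\varphi(x,p)$ be smooth and supported in $Q$. Let $\zeta\in C_c^\infty(-\frac12,\frac12)$ equal one on $[-\frac14,\frac14]$. We use \eqref{loc} with $\psi:=\zeta(y/\ell)e^{i\Theta}\varphi$. Then $\|\nabla_p\psi\|_\infty=O(n)$ and
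\[
v\cdot\nabla_x\psi=n^2v_1\zeta'(y/\ell)e^{i\Theta}\varphi+O(1).
\]
Where $\zeta'(y/\ell)\ne0$ we have $|\sigma|\ge n/4$. So \eqref{osc} gives $\int h_nv\cdot\nabla_x\psi=O(n)$, and hence $\int h_n\nabla W_n\cdot\nabla_p\psi=O(n)$.

On the support of $W_n$ we have $\zeta(y/\ell)=1$. Thus
\[
\nabla W_n\cdot\nabla_p\psi=\frac a\eps\big(A_-+e^{2ix_2/\eps}A_+\big),\qquad A_\pm:=\frac12\big(\xi'(\sigma)\partial_{p_1}\pm i\xi(\sigma)\partial_{p_2}\big)\big(e^{-i\tau\sigma}\varphi\big).
\]
Since $a/\eps=n^2\log n$, we obtain $n\int h_n(A_-+e^{2ix_2/\eps}A_+)=O(1/\log n)$. By \eqref{layer}, $\int h\,(\int A_-d\sigma)=0$. With $\hat\xi(\tau):=\int\xi(\sigma)e^{-i\tau\sigma}d\sigma$ we have
\[
\int A_-\,d\sigma=\frac i2\Big(\partial_{p_1}\big(\tau\hat\xi(\tau)\varphi\big)-\partial_{p_2}\big(\hat\xi(\tau)\varphi\big)\Big).
\]
As $Q$ and $\varphi$ are arbitrary, $\hat\xi(\tau)(\tau\partial_{p_1}h-\partial_{p_2}h)=0$ a.e.\ on $S_j\times\R^d$. The entire function $\hat\xi$ has isolated zeros, so $p_2\partial_{p_1}h=p_1\partial_{p_2}h$ a.e.\ there. Thus $h$ is invariant under rotations of $(p_1,p_2)$, and $\int hv_1M\,dp=0$ on $S_j$. This contradicts \eqref{flux} and proves the claim.\qed

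\section{Conclusion and Outlook}\label{sec:concl}
We have obtained the following results on exponential decay for \eqref{Eq}.
\begin{enumerate}
\item[(a)] It holds uniformly in the Newtonian limit under Assumption \ref{ass}, with a rate of optimal order for convex potentials.
\item[(b)] It is equivalent to \eqref{M} for one-dimensional and radial potentials, and to $s>0$ in general.
\item[(c)] It does not follow from the Poincar\'e inequality.
\end{enumerate}
The proof of Theorem \ref{th:crit} uses the equation only through the symmetry $\G^*=R\G R$ and the inequality \eqref{odd}. It therefore applies to other linear kinetic models with these properties.

Two questions remain. For non-radial potentials in dimension $d\ge2$, our necessary and sufficient condition involves the generator, and we have no equivalent condition on $V$ as explicit as \eqref{M}. Also, for the harmonic potential in these dimensions, bounded Lipschitz perturbations preserve the decay, while small $C^\alpha$ perturbations with $\alpha<1/3$ can destroy it. We do not know the critical exponent.

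\section{Appendix}
\subsection{Proof of Lemma \ref{lem:mom}}
All integrals are with respect to $M\,dp$. We repeatedly use $\int v_iu=\int\partial_iu$. It gives $\int v_ip_j=\delta_{ij}$, hence $\int w=d$ and $\int p_0\le1+d/c^2$. Since $p_1=p_0v_1$ and $\partial_1p_0=v_1/c^2$,
\[
\int p_1^2=\int\Big(p_0+\frac{p_1v_1}{c^2}\Big)\le\beta,\qquad\int p_0p_1^2=\int\Big(p_0^2+\frac{2p_1^2}{c^2}\Big)\le1+\frac{(d+2)\beta}{c^2}\le\beta^2.
\]
Similarly, $\int(w-d)u=\int p\cdot\nabla u$. For $u=|p|^2$ this completes \eqref{moments}. For $u=E$ it gives $\operatorname{Cov}_M(w,E)=d$. For $u=w$ it gives $\Var_Mw\le2d$, because $p\cdot\nabla w=w+|p|^2/p_0^3\le2w$. So $\Var_ME\ge d/2$.

Next let $u\in C_c^\infty(\R^d)$. We have $|p\cdot\nabla u|=|v\cdot D\nabla u|\le\sqrt w\,|\nabla u|_D$, and so
\[
\int u^2w=d\int u^2+2\int u\,p\cdot\nabla u\le d\int u^2+\frac12\int u^2w+2\int|\nabla u|_D^2.
\]
This extends to all $u\in L^2(M)$ with $\int|\nabla u|_D^2<\infty$, since the cutoffs $\zeta(p/r)$ with $\zeta\in C_c^\infty$ satisfy $\sup|\nabla[\zeta(p/r)]|_D\to0$ as $r\to\infty$. Integration in $x$ gives \eqref{weight}.

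The set $\Omega:=\{w<4d\}$ is a ball on which $p_0\le\beta$. Subtracting a constant, we assume $\int_\Omega u=0$. The Brascamp-Lieb inequality \cite{BL} for the restriction of $M$ to the convex set $\Omega$, together with \eqref{ident}, gives
\[
\int_\Omega u^2\le\int_\Omega\nabla u\cdot(\nabla^2E)^{-1}\nabla u\le\beta^2\int|\nabla u|_D^2.
\]
The preceding estimate gives $\int_{\Omega^c}u^2\le\frac12\int u^2+\frac1d\int|\nabla u|_D^2$. Adding the two, we get $\Var_Mu\le\int u^2\le(2\beta^2+2/d)\int|\nabla u|_D^2$. Hence $\kappa\ge1/(4\beta^2)$.\qed

\subsection{Proof of Lemma \ref{lem:semi}}
We follow the cutoff argument known for the classical equation \cite[Section 5.2]{HN}. On $C_c^\infty$, the identities \eqref{weak} follow by integration by parts, so $\G$ is dissipative. By the Lumer-Phillips theorem, it suffices to show that a real $u\in L^2(\mu)$ orthogonal to $(1-\G)C_c^\infty$ vanishes.

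Let $\chi\in C_c^\infty(\R^{2d})$ and $y:=\chi u\sqrt{f_\infty}$. Since $\nabla V$ is locally bounded, we have, in the sense of distributions,
\[
v\cdot\nabla_xy+\gamma\diver_p(D\nabla_py)=F_0+\diver_pF_1
\]
with compactly supported $F_0,F_1\in L^2(\R^{2d})$. Mollification in $x$ commutes with the operator on the left. By elliptic regularity in $p$, the mollified functions belong to $L^2_xH^1_p$. The energy estimate bounds them uniformly in this space. Hence $y\in L^2_xH^1_p$ and $v\cdot\nabla_xy\in L^2_xH^{-1}_p$, and the same mollification shows that the pairing of these two is zero. We may therefore test the equation for $u$ with $\chi^2u$, and we obtain
\[
N^2:=\|\chi u\|^2+\gamma\cD(\chi u)=\int u^2\big(\gamma|\nabla_p\chi|_D^2-\chi\T\chi\big)\,d\mu.
\]
Take $\chi=\zeta(x/r)\zeta(p/r')$, where $\zeta\in C_c^\infty$ equals one near the origin. For fixed $r$, the terms with $\nabla_p\chi$ tend to zero as $r'\to\infty$. By $|v|^2\le w$ and \eqref{weight}, the term with $v\cdot\nabla_x\chi$ is at most $Cr^{-1}\|u\|N$. It follows that $\|\zeta(x/r)u\|\le C\|u\|/r$. Letting $r\to\infty$ gives $u=0$.

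The identities \eqref{weak} extend to $\Dom\G$ by density. The adjoint $\G^*$ extends $R\G R$ and both are generators, so they are equal. Taking $\phi=1$ in \eqref{weak} gives $\G^*1=0$, and hence $\G1=0$.\qed

\end{document}
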